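\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{facts}[theorem]{Standard facts}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Costab}{\mathsf{Costab}}
\newcommand{\Coslice}{\mathsf{Coslice}}
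\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Co-slicings for the Kronecker algebra: a short proof]
{A short proof of the classification of co-slicings and
co-t-structures for the Kronecker algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, elementary proofs of the theorems of J\o rgensen and
Pauksztello which classify the generalised co-slicings and the
co-t-structures of the bounded derived category of the Kronecker
algebra. One chain of inequalities shows that a co-slicing is determined
by the phases of two consecutive line bundles on $\bP^1$. One triangle
shows that a co-t-structure with a given line bundle in its co-heart is
determined by an element of $\bZ\cup\{\pm\infty\}$. No silting theory is
used. As an application, we recover the co-stability manifold.
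\end{abstract}

\maketitle

\section*{Introduction}

Co-t-structures, due to Bondarko \cite{Bondarko} and Pauksztello
\cite{Pauksztello}, axiomatise the brutal truncation of complexes. They
are related to the co-stability conditions of \cite{Costab} much as
t-structures are related to Bridgeland's stability conditions
\cite{Bridgeland}. Gorodentsev, Kuleshov and Rudakov \cite{GKR} allowed
the phases of a stability condition to lie in any linearly ordered set,
and so listed the bounded t-structures for the projective line.
J\o rgensen and Pauksztello \cite{JP} carried out the corresponding
programme for co-t-structures. The purpose of this paper is to simplify
their proofs.

We begin with the statements. Write $\sD=\sD^b(\bK Q)$ for the bounded
derived category of finite dimensional modules over the Kronecker
algebra, the field $\bK$ being algebraically closed. We identify $\sD$
with $\sD^b(\mathsf{coh}\,\bP^1)$ and put $N_n=\cO(n)$. The main theorem
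of \cite{JP} is the following.

\begin{introtheorem}\label{thm:A}
Every co-slicing of $\sD$, once its zero co-slices are discarded, is
coarser than an exceptional co-slicing.
\end{introtheorem}

The proof in \cite[Section 6]{JP} first excludes semistable regular
objects, then finds the possible shapes of a single co-slice, and then
reconstructs the co-slicing separately for each shape. We determine all
the semistable objects in one step, after which one formula gives the
comparison map in every case. The chain of inequalities which does this
occurs in \cite[Lemma 6.4]{JP}, where it is applied to one of the shapes.
Our observation is that it can replace the entire case analysis.

\begin{introtheorem}\label{thm:B}
Every co-t-structure in $\sD$ is induced by an exceptional co-slicing.
The non-trivial co-t-structures coming from an exceptional pair
$(N_n,N_{n+1})$ form four families: bounded, bounded below only, bounded
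above only, and stable.
\end{introtheorem}

The difficulty here is that an unbounded co-t-structure does not
obviously come from any co-slicing. In \cite[Sections 3 and 7]{JP} this is
overcome by a theory of almost silting subcategories, which rests on
results of \cite{AI}, \cite{Bondarko} and \cite{MSSS}, together with the
list of silting objects of $\sD$. We need none of these. We show that a
co-t-structure $(\sA,\sB)$ with $N_0$ in its co-heart is determined by
$\sup\{j\mid\Sigma^jN_1\in\sA\}$, and that the exceptional co-slicings
realise every value. Fixing an object of the co-heart and passing to its
perpendicular category is the idea behind silting reduction
\cite[Theorem 2.37]{AI}, and our Lemma~\ref{lem:invariant} may be read as
saying that $(\sA,\sB)$ is glued in the sense of
\cite[Theorem 8.2.3]{Bondarko}; see also \cite{LVY}. Its proof uses
neither theory.

The third theorem of \cite{JP} then follows directly from our description
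of co-slicings.

\begin{introtheorem}\label{thm:C}
The co-stability manifold of $\sD$ is homeomorphic to $\bZ\times\bC^2$.
\end{introtheorem}

Sections \ref{sec:prelim}--\ref{sec:exceptional} contain the definitions,
the background on $\bP^1$ and the construction of the examples. The three
theorems are proved in Sections \ref{sec:coslicings}, \ref{sec:cot} and
\ref{sec:manifold}. The only results about $\sD$ which we assume are
Beilinson's equivalence and Standard facts~\ref{facts}. Numbered
references to \cite{JP}, \cite{Costab} and \cite{GKR} are to the arXiv
versions.

\smallskip
\noindent{\bf Notation.} Subcategories are full, contain $0$ and are closed
under isomorphisms. We abbreviate a distinguished triangle
$X\to Y\to Z\to\Sigma X$ to $X\to Y\to Z$, and call the objects
$\Sigma^iX$, for $i\in\bZ$, the \emph{shifts} of $X$. Closure under
extensions and direct summands is written $(-)^+$. A subcategory is
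\emph{thick} if it is closed under extensions, direct summands and shifts.

\section{Co-t-structures and co-slicings}\label{sec:prelim}

This section fixes the terminology, which is that of \cite{JP}. It applies
to any triangulated category $\sD$.

\begin{definition}
Let $\sA$ and $\sB$ be subcategories closed under finite direct sums and
direct summands. The pair $(\sA,\sB)$ is a \emph{co-t-structure} if
\[
\Sigma^{-1}\sA\subseteq\sA,\qquad \Sigma\sB\subseteq\sB,\qquad
\Hom(\sA,\sB)=0,
\]
and every object $X$ has a triangle $A\to X\to B$ with $A\in\sA$ and
$B\in\sB$. Its \emph{co-heart} is $\sA\cap\Sigma^{-1}\sB$. It is
\emph{bounded below} if $\bigcup_i\Sigma^i\sA=\sD$, \emph{bounded above} if
$\bigcup_i\Sigma^i\sB=\sD$, and \emph{bounded} if both hold. It is
\emph{stable} if $\Sigma\sA=\sA$ and $\Sigma\sB=\sB$, and \emph{trivial} if
$\sA=0$ or $\sB=0$.
\end{definition}

If $\Hom(X,\sB)=0$, then the triangle above makes $X$ a summand of $A$.
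Thus $\sA=\{X\mid\Hom(X,\sB)=0\}$, and dually
$\sB=\{X\mid\Hom(\sA,X)=0\}$. In particular, $\sA$ and $\sB$ are closed
under extensions and determine each other. The next fact is known, see
\cite{HJY}; we include its proof.

\begin{lemma}\label{lem:stable}
A co-t-structure $(\sA,\sB)$ with zero co-heart is stable.
\end{lemma}

\begin{proof}
Given $X\in\sA$, choose a triangle $A\to\Sigma X\to B$ with $A\in\sA$ and
$B\in\sB$. Its rotation $X\to\Sigma^{-1}B\to A$ puts $\Sigma^{-1}B$ in the
co-heart, so $B=0$ and $\Sigma X\in\sA$. Hence $\Sigma\sA=\sA$, and
therefore $\Sigma\sB=\sB$.
\end{proof}

\begin{definition}\label{def:coslicing}
Let $\Phi$ be a linearly ordered set with an order automorphism $\lambda$
such that $\lambda(\phi)\geq\phi$ for all $\phi$. A \emph{co-slicing} $\cQ$
indexed by $(\Phi,\lambda)$ is a family of subcategories
$\cQ(\phi)=\cQ(\phi)^+$, for $\phi\in\Phi$, such that:
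\begin{enumerate}
\item $\Sigma\cQ(\phi)=\cQ(\lambda(\phi))$;
\item $\Hom(\cQ(\phi),\cQ(\psi))=0$ whenever $\phi<\psi$;
\item every $X\neq0$ has a \emph{Harder--Narasimhan (HN) filtration}, that
is, a sequence $0=X_0\to X_1\to\cdots\to X_m\cong X$ with triangles
$X_{k-1}\to X_k\to F_k$, where $0\neq F_k\in\cQ(\psi_k)$ and
$\psi_1<\cdots<\psi_m$.
\end{enumerate}
The $\cQ(\phi)$ are the \emph{co-slices}. A non-zero object of $\cQ(\phi)$
is \emph{semistable of phase $\phi$}. The co-slicing is \emph{essential} if
no co-slice is zero, and \emph{trivial} if some co-slice is $\sD$.
\end{definition}

By (2), the phase of a semistable object is unique. Hence if
$\cQ(\phi)=\sD$, then the other co-slices vanish and $\lambda(\phi)=\phi$.
By (1), discarding the zero co-slices of any co-slicing leaves an essential
co-slicing.

Let $\Phi_-$ be an initial segment of $\Phi$, possibly empty or all of
$\Phi$. Then
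\[
\sA=\Big(\bigcup_{\phi\in\Phi_-}\cQ(\phi)\Big)^+,\qquad
\sB=\Big(\bigcup_{\phi\notin\Phi_-}\cQ(\phi)\Big)^+
\]
is a co-t-structure, said to be \emph{induced} by $\cQ$. Indeed, (1) and
(2) give the conditions on shifts and morphisms. If exactly the first $k$
phases in an HN filtration of $X$ lie in $\Phi_-$, then $X_k\in\sA$, and the
cone of $X_k\to X$ lies in $\sB$ by the octahedral axiom.

\begin{definition}\label{def:coarser}
Let $\cQ$ and $\cR$ be co-slicings indexed by $(\Phi,\lambda)$ and
$(\Psi,\mu)$, respectively. Then $\cQ$ is \emph{coarser} than $\cR$ if there
is a non-decreasing surjection $r\colon\Psi\to\Phi$ such that
$r\mu=\lambda r$ and $\cQ(\phi)=(\bigcup_{r(\psi)=\phi}\cR(\psi))^+$ for all
$\phi\in\Phi$.
\end{definition}

\section{Background on the Kronecker algebra}\label{sec:recap}

From now on $\sD=\sD^b(\mathsf{coh}\,\bP^1)$. By Beilinson's theorem
\cite{Beilinson}, for each $n\in\bZ$ the functor
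$\mathsf{RHom}(N_n\oplus N_{n+1},-)$ is an equivalence
$\sD\to\sD^b(\bK Q)$. It sends $N_n$ to the simple projective module $P_0$
and $N_{n+1}$ to the other indecomposable projective $P_1$, whose radical is
$P_0^{\oplus2}$. The following facts are classical; see, for instance,
\cite[Section 5]{CK}. The statements on extensions follow from Serre duality.

\begin{facts}\label{facts}\leavevmode
\begin{enumerate}
\item The category $\sD$ is Krull--Schmidt. Its indecomposable objects are
the shifts of the line bundles $N_n$ and of the indecomposable torsion
sheaves. Rank and degree give an isomorphism $K_0(\sD)\cong\bZ^2$.
\item We have $\Hom(N_m,\Sigma^iN_n)\neq0$ if and only if either $i=0$ and
$m\leq n$, or $i=1$ and $m\geq n+2$.
\item If $R$ is a non-zero torsion sheaf, then $\Hom(N_n,R)$,
$\Hom(R,\Sigma N_n)$ and $\Hom(R,\Sigma R)$ are non-zero.
\item The Euler sequence gives a triangle
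$N_0^{\oplus2}\to N_1\to\Sigma N_{-1}$.
\end{enumerate}
\end{facts}

Minimal projective resolutions give the well-known \emph{standard
triangles}; compare \cite[Section 4]{JP}.

\begin{lemma}\label{lem:triangle}
Let $n\in\bZ$. Each indecomposable $X\in\sD$ has a triangle
\begin{equation}\label{eq:standard}
\Sigma^jN_{n+1}^{\oplus a}\longrightarrow X\longrightarrow
\Sigma^{j+1}N_n^{\oplus b}
\end{equation}
with $j\in\bZ$ and $a,b\geq0$, where $a>0$ unless $X$ is a shift of $N_n$.
In particular, a thick subcategory containing $N_n$ and an indecomposable
object which is not a shift of $N_n$ is equal to $\sD$.
\end{lemma}

\begin{proof}
Under the equivalence above, $X$ is a shift of an indecomposable module $M$,
since $\bK Q$ is hereditary. If $M\cong P_0$, take $a=0$ and $b=1$.
Otherwise the simple projective $P_0$ is not a quotient of $M$, so the
projective cover of $M$ is $P_1^{\oplus a}$ with $a>0$. Its kernel lies in
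the radical $P_0^{\oplus2a}$, and so has the form $P_0^{\oplus b}$. This
gives \eqref{eq:standard}.

A thick subcategory as in the statement contains $N_{n+1}$ by
\eqref{eq:standard}. It then contains every indecomposable object, again by
\eqref{eq:standard}.
\end{proof}

\section{Exceptional co-slicings}\label{sec:exceptional}

We construct a co-slicing by prescribing the phases of $N_n$ and $N_{n+1}$.
This is the construction of \cite[Section 5]{JP}, modelled on \cite{GKR},
except that we allow any index set and allow phases to coincide.

\begin{proposition}\label{prop:construction}
Let $(\Phi,\lambda)$ be as in Definition~\ref{def:coslicing}, let $n\in\bZ$,
and let $\phi_0\geq\phi_1$ in $\Phi$. Then
\[
\cQ(\phi)=\{\Sigma^iN_{n+e}\mid i\in\bZ,\ e\in\{0,1\},\
\lambda^i(\phi_e)=\phi\}^+
\]
defines a co-slicing of $\sD$, which we denote by $\cQ[n;\phi_0,\phi_1]$.
\end{proposition}

\begin{proof}
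Axiom (1) is clear, and axiom (2) can be checked on generators. If
$e,f\in\{0,1\}$ and $\Hom(\Sigma^iN_{n+e},\Sigma^jN_{n+f})\neq0$, then $i=j$
and $e\leq f$ by \ref{facts}(2), so
$\lambda^i(\phi_e)\geq\lambda^j(\phi_f)$, as required.

For axiom (3), first let $X$ be indecomposable. The outer terms of
\eqref{eq:standard} lie in the co-slices indexed by
$\lambda^j(\phi_1)\leq\lambda^{j+1}(\phi_0)$. If these indices agree, or if an
outer term is zero, then $X$ is semistable. Otherwise \eqref{eq:standard} is
an HN filtration. For a direct sum of indecomposables, insert zero factors
until the filtrations of the summands have the same list of phases, and take
their direct sum.
\end{proof}

\begin{definition}\label{def:exceptional}
For $p\in\{1,2,\ldots\}\cup\{\infty\}$, let $\cE_p$ be the set
$\bZ\times\{0,1\}$ with the linear order which is the usual one on each copy
of $\bZ$ and satisfies
\[
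(j,1)<(i,0)\iff j-i<p.
\]
Equip it with the automorphism $\eta(i,e)=(i+1,e)$. The \emph{exceptional
co-slicings} of the pair $(N_n,N_{n+1})$ are the co-slicings
$\cQ_{n,p}=\cQ[n;(0,0),(0,1)]$ indexed by $(\cE_p,\eta)$. Thus
$\cQ_{n,p}(i,e)$ consists of the finite direct sums of copies of
$\Sigma^iN_{n+e}$.
\end{definition}

\section{Classification of co-slicings}\label{sec:coslicings}

We now show that Proposition~\ref{prop:construction} produces every
co-slicing.

\begin{proposition}\label{prop:all}
Every co-slicing $\cQ$ of $\sD$ has the form $\cQ[n;\phi_0,\phi_1]$. If $\cQ$
is non-trivial, then its semistable indecomposable objects are exactly the
shifts of $N_n$ and $N_{n+1}$, and so the triple $(n,\phi_0,\phi_1)$ is unique.
\end{proposition}

\begin{proof}
If $\cQ(\phi)=\sD$, then $\cQ=\cQ[0;\phi,\phi]$ by Lemma~\ref{lem:triangle}.
So let $\cQ$ be non-trivial, and let $S$ be the set of isomorphism classes of
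semistable indecomposable sheaves. The semistable indecomposable objects are
the shifts of the members of $S$. By the existence of HN filtrations, $S$
generates $K_0(\sD)\cong\bZ^2$. Hence $S$ has at least two members, and, since
torsion sheaves have rank zero, it contains a line bundle.

Let $N_m$ be any line bundle in $S$, of phase $\phi$. Suppose that $Y\in S$, of
phase $\psi$, is either a torsion sheaf or $N_k$ with $k\geq m+2$. By
\ref{facts}(2) and (3) there are non-zero morphisms $N_m\to Y$ and
$Y\to\Sigma N_m$, so
\[
\phi\ \geq\ \psi\ \geq\ \lambda(\phi)\ \geq\ \phi .
\]
Thus $\cQ(\phi)$ is thick and contains both $N_m$ and $Y$. By
Lemma~\ref{lem:triangle} it equals $\sD$, a contradiction.

It follows that $S$ consists of line bundles whose degrees differ by at most
one, so $S=\{N_n,N_{n+1}\}$ for some $n$. Their phases $\phi_0$ and $\phi_1$
satisfy $\phi_0\geq\phi_1$, because $\Hom(N_n,N_{n+1})\neq0$. Each co-slice is
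generated by its indecomposable objects, so $\cQ=\cQ[n;\phi_0,\phi_1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\cQ$ be an essential co-slicing indexed by $(\Phi,\lambda)$, and write
$\cQ=\cQ[n;\phi_0,\phi_1]$. The sequence $(\lambda^k(\phi_1))_{k\in\bZ}$ is
non-decreasing, and its terms with $k\leq0$ are at most $\phi_0$. Let $p\geq1$
be the least $k$ with $\lambda^k(\phi_1)>\phi_0$, or $p=\infty$ if there is no
such $k$. Define
\[
r\colon\cE_p\to\Phi,\qquad r(i,e)=\lambda^i(\phi_e).
\]
By construction, $r\eta=\lambda r$ and
$\cQ(\phi)=(\bigcup_{r(i,e)=\phi}\cQ_{n,p}(i,e))^+$. Since no $\cQ(\phi)$ is
zero, $r$ is surjective. Finally, $r$ is non-decreasing, because this holds on
each copy of $\bZ$ and
\[
r(j,1)\leq r(i,0)\iff\lambda^{j-i}(\phi_1)\leq\phi_0\iff j-i<p
\iff(j,1)<(i,0).
\]
Hence $\cQ$ is coarser than $\cQ_{n,p}$.
\end{proof}

\section{Classification of co-t-structures}\label{sec:cot}

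We first list the co-t-structures induced by exceptional co-slicings, and then
prove that there are no others.

\subsection{The four families}\label{sec:families}
For $n\in\bZ$ and $u\leq v$ in $\bZ\cup\{\pm\infty\}$, put
\begin{align*}
\sA(n;u,v)&=\big(\{\Sigma^iN_n\mid i\leq u\}\cup
                 \{\Sigma^jN_{n+1}\mid j\leq v\}\big)^+,\\
\sB(n;u,v)&=\big(\{\Sigma^iN_n\mid i>u\}\cup
                 \{\Sigma^jN_{n+1}\mid j>v\}\big)^+,
\end{align*}
where $i$ and $j$ run through the integers. These pairs are exactly the
co-t-structures induced by the $\cQ_{n,p}$. Indeed, an initial segment of
$\cE_p$ has the form
\[
\{(i,0)\mid i\leq u\}\cup\{(j,1)\mid j\leq v\},
\]
and $u\leq v$ because $(i,1)<(i,0)$ for all $i$. Conversely, for $u\leq v$ this
set is an initial segment of $\cE_{v-u+1}$ if $u$ and $v$ are finite, and of
$\cE_\infty$ otherwise.

Each shift of $N_n$ or $N_{n+1}$ lies in exactly one of the two subcategories.
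The union $\bigcup_i\Sigma^i\sA(n;u,v)$ is thick, so by
Lemma~\ref{lem:triangle} it equals $\sD$ if and only if it contains $N_n$ and
$N_{n+1}$, that is, if and only if $u>-\infty$. In the same way, the
co-t-structure is bounded above if and only if $v<\infty$. The choices
$u=v=\pm\infty$ give the two trivial co-t-structures, and the others give four
families:
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l}
parameters & type of co-t-structure\\ \hline
$u,v\in\bZ$, $u\leq v$ & bounded\\
$u\in\bZ$, $v=\infty$ & bounded below only\\
$u=-\infty$, $v\in\bZ$ & bounded above only\\
$u=-\infty$, $v=\infty$ & stable
\end{tabular}
\end{center}

\subsection{Completeness of the list}
For a co-t-structure $(\sA,\sB)$, define
\[
s(\sA)=\sup\{j\in\bZ\mid\Sigma^jN_1\in\sA\}\in\bZ\cup\{\pm\infty\}.
\]
Since $\Sigma^{-1}\sA\subseteq\sA$, we have $\Sigma^jN_1\in\sA$ if and only if
$j\leq s(\sA)$.

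\begin{lemma}\label{lem:invariant}
If $N_0$ lies in the co-hearts of both $(\sA,\sB)$ and $(\sA',\sB')$, and
$s(\sA)=s(\sA')$, then $(\sA,\sB)=(\sA',\sB')$.
\end{lemma}

\begin{proof}
The object $\Sigma^iN_0$ lies in $\sA$ for $i\leq0$ and in $\sB$ for $i>0$, and
likewise for $(\sA',\sB')$. So $\sA$ and $\sA'$ contain the same shifts of
$N_0$ and the same shifts of $N_1$. Let $X$ be indecomposable and let
$X'\to X\to X''$ be the triangle \eqref{eq:standard} with $n=0$. It suffices to
show that
\[
X\in\sA\iff X'\in\sA\ \text{ and }\ X''\in\sA,
\]
since the same criterion then holds for $\sA'$.

The implication from right to left is closure under extensions. Conversely,
let $X\in\sA$. The object $X''$ is a sum of copies of one shift of $N_0$. So if
$X''\notin\sA$, then $0\neq X''\in\sB$, and $X\to X''$ is zero. This makes
$X''$ a summand of $\Sigma X'$, a sum of shifts of $N_1$, contrary to the
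Krull--Schmidt property. Thus $X''\in\sA$. Now the triangle
$\Sigma^{-1}X''\to X'\to X$ gives $X'\in\sA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We must show that a given co-t-structure $(\sA,\sB)$ is on the list in
Section~\ref{sec:families}.

If its co-heart is zero, then it is stable by Lemma~\ref{lem:stable}. Hence
$\cQ(0)=\sA$, $\cQ(1)=\sB$ is a co-slicing indexed by $\{0<1\}$, with $\lambda$
the identity. By Proposition~\ref{prop:all} it is $\cQ[n;0,0]$, $\cQ[n;1,0]$ or
$\cQ[n;1,1]$ for some $n$. Thus $\sA=\sA(n;u,v)$, where $(u,v)$ is
$(\infty,\infty)$, $(-\infty,\infty)$ or $(-\infty,-\infty)$, respectively.

Otherwise the co-heart contains an indecomposable object $C$. As $C\in\sA$ and
$\Sigma C\in\sB$, we have $\Hom(C,\Sigma C)=0$, so $C$ is a shift of a line
bundle by \ref{facts}(1) and (3). The list is invariant under shifts and under
tensoring with line bundles, so we may assume that $C=N_0$. Put $s=s(\sA)$. By
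Lemma~\ref{lem:invariant}, it is enough to find $(\sA',\sB')$ on the list with
$N_0$ in its co-heart and $s(\sA')=s$.

If $s\geq0$, then $\sA'=\sA(0;0,s)$ has both properties by definition.

If $s<0$, take $\sA'=\sA(-1;s+1,0)$, where $-\infty+1=-\infty$. Again $N_0$ is
in the co-heart by definition. For $j\leq s$, the outer terms of the shifted
Euler triangle
\[
\Sigma^jN_0^{\oplus2}\longrightarrow\Sigma^jN_1\longrightarrow
\Sigma^{j+1}N_{-1}
\]
lie in $\sA'$, so $\Sigma^jN_1\in\sA'$. For $j>s$, we have
$\Sigma^{j+1}N_{-1}\in\sB'$ and $\Hom(\Sigma^jN_1,\Sigma^{j+1}N_{-1})\neq0$ by
\ref{facts}(2), so $\Sigma^jN_1\notin\sA'$. Hence $s(\sA')=s$.
\end{proof}

\section{The co-stability manifold}\label{sec:manifold}

\subsection{Co-stability conditions}
We recall the definitions from \cite{Costab}. In this section all co-slicings
are indexed by $\bR$, with $\lambda(\phi)=\phi+1$, and for an interval $I$ we
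write $\cQ(I)=(\bigcup_{\phi\in I}\cQ(\phi))^+$. Condition (S) requires that
there be no non-zero morphisms between non-isomorphic indecomposable objects of
the same co-slice. The set $\Coslice(\sD)$ of co-slicings satisfying (S) carries
the metric
\[
d(\cQ,\cR)=\inf\{\epsilon>0\mid
\cQ(\phi)\subseteq\cR([\phi-\epsilon,\phi+\epsilon])
\text{ for all }\phi\in\bR\}.
\]
The \emph{co-stability manifold} $\Costab(\sD)$ is the subspace of
$\Hom_{\bZ}(K_0(\sD),\bC)\times\Coslice(\sD)$ formed by the pairs $(Z,\cQ)$ such
that $Z(X)\in\bR_{>0}\exp(\pi\sqrt{-1}\,\phi)$ whenever $0\neq X\in\cQ(\phi)$.

\subsection{Computation of the manifold}
Let $U=\{(\phi_0,\phi_1)\in\bR^2\mid\phi_0>\phi_1\}$. The splitting argument in
the next proof is that of \cite[Remark 3.7 and Proposition 6.2]{Costab}.

\begin{lemma}\label{lem:metric}
The map $\bZ\times U\to\Coslice(\sD)$ given by
$(n,\phi_0,\phi_1)\mapsto\cQ[n;\phi_0,\phi_1]$ is a homeomorphism.
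\end{lemma}

\begin{proof}
As $\lambda$ has no fixed point, no co-slicing is trivial. By
Propositions~\ref{prop:construction} and \ref{prop:all}, co-slicings correspond
bijectively to triples $(n,\phi_0,\phi_1)$ with $\phi_0\geq\phi_1$. By
\ref{facts}(2), non-zero morphisms between non-isomorphic semistable
indecomposables exist precisely from $\Sigma^iN_n$ to $\Sigma^iN_{n+1}$. So (S)
holds if and only if $\phi_0\neq\phi_1$, and the map is a bijection.

Let $\cQ=\cQ[n;\phi_0,\phi_1]$, $\cR=\cQ[m;\psi_0,\psi_1]$ and
$0<\epsilon<\frac12$. If $\psi$ and $\psi'$ lie in
$I=[\phi-\epsilon,\phi+\epsilon]$, then $\psi<\psi'+1$, so
$\Hom(\cR(\psi),\Sigma\cR(\psi'))=0$. All extensions used in forming $\cR(I)$
therefore split, and its indecomposable objects are those of the $\cR(\psi)$ with
$\psi\in I$. Hence the inclusions in the definition of $d$ hold for $\epsilon$ if
and only if $n=m$ and $\max_e|\phi_e-\psi_e|\leq\epsilon$. Thus the open ball of
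radius $\delta\leq\frac12$ about $\cQ$ corresponds to the open ball of radius
$\delta$ about $(n,\phi_0,\phi_1)$ in $\{n\}\times U$, for the maximum metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\cQ=\cQ[n;\phi_0,\phi_1]\in\Coslice(\sD)$. A semistable object is a sum of
shifts of $N_n$ and $N_{n+1}$, all of the same phase. So $(Z,\cQ)\in\Costab(\sD)$
if and only if
\[
Z(N_{n+e})=m_e\exp(\pi\sqrt{-1}\,\phi_e)\quad\text{with }m_e>0,
\quad\text{for }e=0,1.
\]
The classes of $N_n$ and $N_{n+1}$ form a basis of $K_0(\sD)$ by \ref{facts}(1),
so each pair $(m_0,m_1)\in\bR_{>0}^2$ gives exactly one $Z$. We obtain a bijection
\[
\bZ\times U\times\bR_{>0}^2\longrightarrow\Costab(\sD).
\]
It is continuous by Lemma~\ref{lem:metric} and the formula for $Z$. Its inverse is
continuous by the same lemma and the formula $m_e=|Z(N_{n+e})|$. Finally,
$U\times\bR_{>0}^2$ is homeomorphic to $\bR^4$, and hence to $\bC^2$.
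\end{proof}

\end{document}
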